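# Node expansion in SPQR-trees: a short proof via peripheral cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink and Rutter showed that an SPQR-tree, together with its planarity and rotation information, can be updated in time O(|H|) when a vertex is expanded into a graph H. They also showed that two SPQR-trees can be merged at vertices of degree d in time O(d). We give a short proof of their theorem. We replace each affected rigid skeleton by a cycle, run the ordinary static algorithms on the resulting small graph, and put the skeletons back. The cycles are peripheral, and this one fact yields both triconnectivity and planarity.

## 1. The theorem

Graphs are loopless and may have parallel edges. A graph is *biconnected* if it is connected, has at least two vertices and has no cutvertex. We write N(u) for the set of neighbours of u, and |H| for the number of vertices and edges of H. Fink and Rutter [1] consider two updates of biconnected graphs.

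* **Expand**(G, u, H) replaces G by (G − u) ∪ H. Here H is a connected graph that meets G exactly in the vertices N(u). Collapsing N(u) to one vertex must turn H into a biconnected graph. (This graph is loopless, so H has no edge inside N(u). As in [1], contracting the new vertices restores G, up to parallel edges.)
* **Merge**(G₁, u₁, G₂, u₂, φ) takes disjoint graphs and a bijection φ from the edges at u₁ to the edges at u₂. It deletes u₁ and u₂, and adds an edge xy for every pair φ(u₁x) = u₂y.

**Theorem 1** (Fink and Rutter [1, Section 5]). *The SPQR-trees of biconnected graphs can be stored, after linear-time initialisation, so as to support the following operations within the stated worst-case times.*

1. *Expand, in time O(|H|).*
2. *Merge, in time O(deg u₁).*
3. *IsPlanar, which tells whether the graph is planar, in time O(1).*
4. *Rotation, which returns one of the two planar rotations of a vertex of a planar triconnected skeleton, in time O(1).*

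The graphs need not be planar, and item 4 applies to every planar triconnected skeleton.

### Previous work

SPQR-trees are due to Di Battista and Tamassia [2]. General dynamic structures pay logarithmic factors for each edge. Holm and Rotenberg [3] take time O(log³ n) per edge update. Christiansen and Rotenberg [4] take time O(log n) per insertion or subdivision in a biconnected graph. Neither result gives Theorem 1.

The only proof I know is that of Fink and Rutter, and I compare with its arXiv version. It enlarges SPQR-trees to *extended skeleton decompositions*, which have virtual vertices, occupied edges and a second kind of tree edge. Three new operations on these objects are each checked against eight axioms. The virtual vertices create spurious separation pairs, which must be left unsplit and later shown to disappear. Planarity needs a further gadget, and Merge needs a modified procedure.

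### What is new

The bounds in Theorem 1 are not new. The contribution is a proof that needs none of this apparatus. It uses ordinary decompositions of ordinary graphs, one unmodified static computation, and two short lemmas. It also treats both updates as cases of a single, slightly more general one.

Let G₁ and G₂ be disjoint biconnected graphs with vertices u₁ and u₂. Let F be a set of new edges between N(u₁) and N(u₂) that covers both sets. The *gluing* of G₁ and G₂ along F is

$$G=(G_1-u_1)\cup(G_2-u_2)\cup F .$$

**Theorem 2.** *SPQR-trees can be stored, after linear-time initialisation, so as to support gluing in worst-case time O(|F|), and IsPlanar and Rotation in time O(1).*

*Proof of Theorem 1 from Theorem 2.* A merge is a gluing with |F| = deg u₁. For an expansion, let G₂ be H with N(u) collapsed to a vertex u₂, and initialise G₂ in time O(|H|). Then glue G at u to G₂ at u₂, taking for F the edges of H that meet N(u). ∎

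**Credit for ideas.** The plan of shrinking the affected skeletons and recomputing locally is from [1], as is the treatment of polygons. Small substitutes for large subgraphs go back at least to the compressed certificates of [5]. Wheels are a standard way to fix a rotation [6], and [1] uses them for that purpose. Peripheral cycles are due to Tutte [7]. Our way of storing embeddings is a variant of the orientation-free representation of [8]. No result of [1] is used.

## 2. SPQR-trees

A *bond* is a connected graph with two vertices. A *polygon* is a cycle of length at least three. A *rigid* is a simple graph with at least four vertices that stays connected when at most two vertices are deleted.

A *decomposition* is a tree whose nodes are biconnected graphs, called *skeletons*, with the following properties.

* Adjacent skeletons share exactly one edge and its two ends. This edge is *virtual* and lies in no third skeleton. Every other edge is *real* and lies in just one skeleton.
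* The skeletons containing any given vertex form a subtree.
* If there are several skeletons, each has at least three edges.

To *join* adjacent skeletons X and Y with common edge e is to replace them by the biconnected graph X ⊕ Y = (X ∪ Y) − e. Joining all skeletons gives the graph that is decomposed, whose edges are the real edges. An *SPQR-tree* is a decomposition into bonds, polygons and rigids in which no two bonds and no two polygons are adjacent.

We use the following classical facts about static graphs.

* Every biconnected graph has a unique SPQR-tree, which can be computed in linear time [9]. The graph is planar if and only if all its rigids are [2, 10].
* Planarity can be tested, and an embedding found, in linear time [11].
* A planar rigid has a unique embedding in the sphere, up to reflection. In a biconnected plane graph with at least three vertices, every face is bounded by a cycle [12, Chapter 4].

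**Storage.** Each skeleton has a record for each of its edges. The record holds the two ends (as vertices of the whole graph) and the type of the skeleton. The two records of a virtual edge point to each other. A bond consists of a list of real edges and a list of virtual edges, and its edges point to it. Each vertex points to one of its real edges. Each graph has a bit that answers IsPlanar.

In a polygon or rigid, the edges at each vertex form a doubly linked cyclic list. A skeleton vertex is addressed by any entry of its list. We do not label the two links of an entry "next" and "previous". Instead, each edge has two *sides*, named consistently at both of its ends, and a link connects a side of one edge to a side of another. We maintain this invariant:

> **(I)** Every planar rigid has a drawing in the sphere in which two edge sides are linked at a vertex exactly when they bound a common angle there.

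Rotation therefore just returns the stored list. Mirroring a drawing changes no links, so we will never have to reverse a list.

## 3. Two lemmas

Let C be a single edge or a polygon in a graph X. Call C *peripheral* in X if

* C is induced, that is, no other edge of X has both ends in C;
* X − V(C) is connected; and
* every vertex of C has a neighbour in X − V(C).

For a connected subgraph U of X, write X/U ≈ Z if contracting U to one vertex gives Z, up to the multiplicities of the edges at that vertex. The definition immediately gives:

> **(∗)** If X/U ≈ Z and U is disjoint from C, then C is peripheral in X if and only if it is peripheral in Z.

Both joins and gluings are undone by such contractions. If adjacent skeletons X and Y share the edge st, and if G is a gluing of G₁ and G₂, then

$$(X\oplus Y)/(Y-s)\approx X, \tag{1}$$

$$G/(G_2-u_2)\approx G_1. \tag{2}$$

The contracted vertex is t in (1) and u₁ in (2). In (1), the edge st reappears because s has another edge in Y.

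By (2), G − v is connected for every vertex v of G₁ − u₁. The same holds for G₂ − u₂ by symmetry. So *every gluing is biconnected*.

**Lemma 3.** *If C is peripheral in a biconnected graph, then C is peripheral in some skeleton of its SPQR-tree. This skeleton is not a bond, and it is a rigid if C is a polygon.*

*Proof.* We undo the joins one at a time. It suffices to show that if C is peripheral in X ⊕ Y, then it is peripheral in X or in Y. Let st be the common edge.

Suppose that both s and t lie on C. Since C is peripheral, (X ⊕ Y) − {s, t} is connected. So one of X and Y has no vertices besides s and t, and it contributes at least two edges st to X ⊕ Y. This is impossible, because C is simple and induced.

We may therefore assume t ∉ C. Then C − s is connected and avoids s and t, so it lies in X − {s, t}, say. Thus C is disjoint from Y − s, and it is peripheral in X by (1) and (∗).

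The final skeleton has a vertex outside C, so it is not a bond. If C is a polygon, its vertices have degree at least three in this skeleton, so the skeleton is not a polygon either. ∎

Let u be a vertex of a stored rigid R, and let ux₁, …, uxₖ be its edges in the stored cyclic order. The *rim* of R at u is the polygon x₁x₂…xₖ, made of new edges. Indices are taken modulo k.

**Lemma 4.** *Let R and X be rigids satisfying (I). Suppose that the rim C of R at u is peripheral in X, and that V(X) ∩ V(R) = V(C). Put*

$$X^*=(X-E(C))\cup(R-u).$$

*Then:*

* (a) X\* is a rigid.
* (b) X\* is planar if and only if both X and R are.
* (c) The lists of X and R can be turned into lists of X\* satisfying (I) in time O(k).

*Proof.* Let U = X − V(C). Since C is peripheral, U is connected and

$$X^*/U\approx R. \tag{3}$$

(a) The graph X\* has at least four vertices, and it is simple because C is induced in X. Let S be a set of at most two vertices.

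If S avoids U, then X\* − S is connected by (3), because R − S is. Otherwise S contains at most one vertex of R − u, so R − u − S is connected. Every vertex of U − S reaches this subgraph: follow a path in the connected graph X − S up to its first vertex on C.

(b) If X\* is planar, then so is R, by (3). So assume that R is planar, and draw it as in (I). The face of the biconnected graph R − u that contains u is bounded by a cycle D, which visits x₁, …, xₖ in this order. Hence X\* contains (X − E(C)) ∪ D, a subdivision of X. So if X\* is planar, then X is.

Conversely, let X be planar and drawn as in (I). Since U is connected and C is induced, one of the two regions bounded by C is a face. Draw R − u in this face, with the arc of D from xᵢ to xᵢ₊₁ taking the place of the edge xᵢxᵢ₊₁. This is a drawing of X\*.

(c) In this drawing, only the lists at x₁, …, xₖ change. At xᵢ, removing uxᵢ from the list of R leaves a linear list A. Removing the two rim edges, which are consecutive, from the list of X leaves a linear list B. The new cyclic list consists of A and B, linked end to end.

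To see which ends meet, take the side of uxᵢ that is linked at u to uxᵢ₊₁. At xᵢ, this side was linked to one end of A. That end is the outer side of the first edge of the arc of D from xᵢ to xᵢ₊₁. So link it to the end of B that was linked to xᵢxᵢ₊₁, and link the two remaining ends to each other. This takes constant time for each i.

If X\* is not planar, any cyclic lists satisfy (I). So we always apply the same rule, first moving the two rim edges next to each other if they are not already consecutive. ∎

## 4. Proof of Theorem 2

Initialisation is done by the static algorithms, and the queries were described in Section 2. It remains to implement the gluing G of G₁ and G₂ along F.

Call a skeleton *active* if it contains u₁ or u₂, and write u for the one it contains.

### The algorithm

1. Split each active polygon of length greater than three into a triangle uab and an inactive polygon, by a new virtual edge ab between the two neighbours of u. Define the *rim* of an active triangle to be its edge opposite u. Create the rim at u of every active rigid.
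2. Let L consist of F and all the rims. Compute the SPQR-tree of L from scratch, treating all edges of L as real, and embed its planar rigids.
3. For each active rigid R, replace its rim by R − u, as in Lemma 4.
4. Wherever the rim of a triangle is now a virtual edge between two polygons, join them.

The rims of triangles and the edges of the graphs R − u keep their old records. In this way the inactive skeletons stay attached without being visited. What remains of the active skeletons is discarded.

Finally, let each end of an edge of F point to such an edge. Declare G planar if and only if G₁, G₂ and L are all planar.

### Correctness

After Step 1, the active skeletons of Gᵢ form a subtree. Every edge shared by two of them is incident with uᵢ. Let Kᵢ be their join. It has the same edges at uᵢ as Gᵢ, so we can glue K₁ and K₂ along F. Call the result K.

Let R₁, …, Rᵣ be the active rigids. The *wheel* of an active rigid consists of its rim and its edges at u. The wheel is biconnected and contains everything the rigid shares with other active skeletons. It can therefore take the rigid's place in the joins.

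Define Lⱼ in the same way as K, but with Rⱼ₊₁, …, Rᵣ replaced by their wheels. Then L₀ = L and Lᵣ = K, and Lⱼ arises from Lⱼ₋₁ by replacing the rim of Rⱼ by Rⱼ − u. Each Lⱼ is a gluing, and so is biconnected. In particular, Step 2 is well defined.

**Claim.** *Every rim that is still present in Lⱼ is peripheral in Lⱼ.*

Indeed, the rim is peripheral in its own wheel or triangle. Join the other skeletons of its subtree to this one, one at a time. Each join is along an edge su, and the rim avoids u. So the rim stays peripheral by (∗) and (1), with t = u. It stays peripheral under the gluing by (∗) and (2). This proves the claim.

Suppose we have the SPQR-tree of Lⱼ₋₁, satisfying (I). By the claim and Lemma 3, the rim of Rⱼ is peripheral in some rigid X of this tree. The vertices of Rⱼ outside the rim do not occur in Lⱼ₋₁, so Lemma 4 applies. The rim edges are real, so the rigid X\* retains every virtual edge of X. Replacing X by X\* therefore gives the SPQR-tree of Lⱼ, again satisfying (I). By induction, Step 3 produces the SPQR-tree of K.

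The inactive skeletons form subtrees, each attached at one edge of K₁ − u₁ or K₂ − u₂. These edges belong to K, so the subtrees and the SPQR-tree of K together form a decomposition of G. Two bonds or two polygons can be adjacent in it only at an attachment edge. There are two kinds of attachment edge:

* An edge of some Rⱼ − u now lies in a rigid.
* The rim of a triangle lies in a polygon or a rigid of K, by the claim and Lemma 3.

So the only possible defect is a pair of polygons sharing the rim of a triangle. The join of two polygons is a polygon, so Step 4 removes these defects and creates no others. The result is the SPQR-tree of G, and it satisfies (I).

The rigids of G arise from those of G₁, G₂ and L by r replacements of a pair X, R by X\*. By Lemma 4(b), they are all planar if and only if all rigids of G₁, G₂ and L are. So the planarity bit is correct.

### Running time

We find the active skeletons by starting at the edge stored with u, scanning the edges at u, and crossing the virtual ones. In a bond we scan only the virtual edges.

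Step 1 takes constant time per scanned edge, and the total size of the rims is linear in the number of scanned edges. Step 2 takes time O(|L|). Step 3 is linear in the size of the rims, by Lemma 4(c); we keep pointers to the rim edges, so no search is needed. Each join in Step 4 changes a constant number of links.

Let d = |N(u)|, and note that d ≤ |F|. It remains to show that O(d) edges are scanned at u in the old SPQR-tree.

For each x, all real edges ux lie in one skeleton. Otherwise every skeleton on the tree path between two of them would contain two edges ux, and we would have adjacent bonds. Hence at most d skeletons contain a real edge at u, and at most d such edges lie outside bonds.

In the subtree of skeletons containing u, every other node either has degree at least three or is a polygon of degree two. No two polygons are adjacent. So this subtree has O(d) edges, and these correspond exactly to the virtual edges at u.

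The total time is O(|F|). This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Fink and Rutter apply Theorem 1 to speed up algorithms for Synchronized Planarity and Clustered Planarity. Those applications use the four operations and a scan of the skeletons containing a given vertex. The structure above provides all of these, so their derivations are unchanged and we do not repeat them.

## References

1. S. D. Fink and I. Rutter. Maintaining triconnected components under node expansion. arXiv:2301.03972, 2023. Journal version: *Computing in Geometry and Topology* 3(2), doi:10.57717/cgt.v3i2.44.
2. G. Di Battista and R. Tamassia. On-line planarity testing. *SIAM J. Comput.* 25(5):956–997, 1996.
3. J. Holm and E. Rotenberg. Worst-case polylog incremental SPQR-trees: embeddings, planarity, and triconnectivity. *SODA 2020*, 2378–2397. Also: Fully-dynamic planarity testing in polylogarithmic time. *STOC 2020*, 167–180.
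4. N. I. Christiansen and E. Rotenberg. Deterministic incremental triconnectivity in O(log² n) worst-case time. arXiv:2610.32721, 2026.
5. Z. Galil, G. F. Italiano and N. Sarnak. Fully dynamic planarity testing with applications. *J. ACM* 46(1):28–91, 1999.
6. C. Gutwenger, K. Klein and P. Mutzel. Planarity testing and optimal edge insertion with embedding constraints. *J. Graph Algorithms Appl.* 12(1):73–95, 2008.
7. W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.* (3) 13:743–767, 1963.
8. L. Guibas and J. Stolfi. Primitives for the manipulation of general subdivisions and the computation of Voronoi diagrams. *ACM Trans. Graph.* 4(2):74–123, 1985.
9. J. E. Hopcroft and R. E. Tarjan. Dividing a graph into triconnected components. *SIAM J. Comput.* 2(3):135–158, 1973. With corrections in: C. Gutwenger and P. Mutzel. A linear time implementation of SPQR-trees. *Graph Drawing 2000*, 77–90.
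10. S. Mac Lane. A structural characterization of planar combinatorial graphs. *Duke Math. J.* 3(3):460–472, 1937.
11. N. Chiba, T. Nishizeki, S. Abe and T. Ozawa. A linear algorithm for embedding planar graphs using PQ-trees. *J. Comput. Syst. Sci.* 30(1):54–76, 1985.
12. R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.
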